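# WHICH FAMILIES OF CIRCLES TEST ANALYTICITY?

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\Gamma_\rho$ be the circle of radius $\rho$ internally tangent to the unit circle at a fixed point. We find all closed sets $B\subset(0,1)$ for which the circles $\Gamma_\rho$, $\rho\in B$, and the circles centered at the origin together test analyticity of continuous functions on the closed unit disc. Such a set may be totally disconnected. We also show that a generic continuous family of circles fails to test analyticity, even when the circles centered at the origin are added.

## 1. Introduction and the main results

Write $\Delta(a,r)=\{z\colon |z-a|<r\}$ and $\Delta=\Delta(0,1)$. A continuous function *extends holomorphically* from $b\Delta(a,r)$ if it agrees there with a function continuous on $\overline\Delta(a,r)$ and holomorphic inside. A family of circles in $\overline\Delta$ *tests analyticity* if every $f\in C(\overline\Delta)$ which extends holomorphically from all its members is holomorphic on $\Delta$.

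Fix $p\in b\Delta$ and let $\Gamma_\rho\subset\overline\Delta$ be the circle of radius $\rho$ through $p$. Globevnik [G2] proved that, for any $\tau<1/2$, the circles centered at the origin and the circles $\Gamma_\rho$, $\rho\ge\tau$, test analyticity. Other pairs of pencils appear in [G3, G4]. Earlier, Tumanov [T] treated piecewise $C^3$ families of non-nested circles whose first and last closed discs are disjoint. Rational and real-analytic functions are studied in [AG]. Agranovsky [A] allows nested circles in smooth chains, under a finite order condition on the zeros of the function.

All these results use a connected family. Our first theorem says exactly which of the circles $\Gamma_\rho$ are needed. Extendibility passes to limits of circles, so it is enough to consider closed sets of radii.

**THEOREM 1.1** *Let $B$ be a relatively closed subset of $(0,1)$. The circles $|z|=R$, $0<R\le1$, together with the circles $\Gamma_\rho$, $\rho\in B$, test analyticity if and only if*

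*(i) $B$ meets every neighbourhood of $1/2$ in a set of positive measure,*

*(ii) $B$ contains a sequence strictly increasing to $1/2$, and*

*(iii) $B$ contains a sequence tending to $1$.*

The theorem of [G2] is the case $B=[\tau,1)$. Here $B$ may be nowhere dense and of arbitrarily small measure. Alternatively, an arbitrarily sparse sequence may replace all the circles $\Gamma_\rho$ with $\rho<1/2$.

The other natural question is whether any continuous family can replace the circles $\Gamma_\rho$, and whether Tumanov's theorem holds without smoothness. In [T] only the disjointness of the end discs is presented as essential. Both answers are negative.

Identify $b\Delta(a,r)$ with $(a,r)\in\mathcal C=\mathbb C\times(0,\infty)$. Fix two circles and let $\mathcal P$ be the space of continuous paths $\gamma\colon[0,1]\to\mathcal C$ joining them, with the uniform topology. If the two radii are equal, $\mathcal P$ may also denote the subspace of paths of constant radius.

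**THEOREM 1.2** *Every $\gamma$ in a dense $G_\delta$ subset of $\mathcal P$ has the following properties. Let $X$ be a closed disc centered at the origin which contains all the circles $\gamma(t)$.*

*(a) Every $g\in C(X)$ agrees, outside a set of arbitrarily small area, with some $f\in C(X)$ which extends holomorphically from each $\gamma(t)$.*

*(b) There is a nowhere holomorphic $f\in C(X)$ which extends holomorphically from each $\gamma(t)$ and from each circle in $X$ centered at the origin.*

In particular, the test of [G2] fails if the family $\{\Gamma_\rho\}$ is replaced by a suitable continuous family in $\Delta$, as close to it as we wish, which starts from a circle centered at the origin.

We prove Theorem 1.1 in Sections 2–5. Circles are complexified as in [AG, G1, G2]. The integrals over closed curves used in [T, G2] are not available when $B$ has gaps. We use instead a version of the boundary cross theorem of Malgrange–Zerner and Gonchar (see [PN]), followed by two limiting arguments.

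We prove Theorem 1.2 in Sections 6–7. Its geometry is modelled on the work of Chang and Csörnyei [CC], who move a circle through a set of zero area by discarding a null subset at each moment. The duality argument resembles that of Browder and Wermer [BW].

## 2. The two pencils and the necessity of the conditions

After a rotation, $p=1$. Let $D_\rho=\Delta(1-\rho,\rho)$ and
$$v(z)=\frac{|1-z|^2}{1-|z|^2}.$$
Then $\Gamma_\rho\setminus\{1\}$ is the level set $v=\rho/(1-\rho)$. For $0<R<1$ and $|\zeta|=1$ we have $v(R\zeta)=V_R(\zeta)$, where
$$V_R(\zeta)=\frac{1+R^2-R(\zeta+1/\zeta)}{1-R^2}.$$
This function maps $\Delta$ conformally onto the complement in $\overline{\mathbb C}$ of $J_R=[\frac{1-R}{1+R},\frac{1+R}{1-R}]$. It takes the upper half disc to the upper halfplane.

On $\Gamma_\rho$ we have $\bar z=w_\rho(z)=1-\rho+\rho^2/(z-1+\rho)$. For $\rho\ne1/2$ this is
$$w_\rho(z)=\frac{1+\mu z}{(1+2\mu)z-\mu},\qquad \mu=\mu(\rho)=\frac{1-\rho}{2\rho-1}.\tag{2.1}$$
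The function $s_\rho(z)=zw_\rho(z)$ equals $|z|^2$ on $\Gamma_\rho$. It maps $D_\rho$ conformally onto $\overline{\mathbb C}\setminus[(1-2\rho)^2,1]$, taking the upper half of $D_\rho$ to the lower halfplane. Both $V_R$ and $s_\rho$ are homeomorphisms on each closed half disc.

When one of (i)–(iii) fails, we construct a function $f\not\equiv0$ which vanishes on $b\Delta$ and extends holomorphically from all circles of the family. Such an $f$ cannot be holomorphic.

**Suppose that (i) fails.** We can choose $0<R_0<R_1<1$ so that $B\cap\{|1-2\rho|\le R_1\}$ has measure zero and no $\rho\in B$ satisfies $R_0\le|1-2\rho|\le R_1$. The set
$$Z=\{\zeta\in b\Delta\colon R_0\zeta\in\Gamma_\rho\text{ for some }\rho\in B\}$$
is closed and of measure zero. By Fatou's theorem some $h\not\equiv0$ in the disc algebra vanishes on $Z$.

For $R_0\le R\le R_1$ the maps $\psi_R=V_{R_0}^{-1}\circ V_R\colon\Delta\to\Delta$ extend to $\overline\Delta$, continuously in $(R,\zeta)$. Take a continuous $\varphi\not\equiv0$ supported in $[R_0,R_1]$ and put
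$$f(R\zeta)=\varphi(R)h(\psi_R(\zeta))\qquad(|\zeta|=1),$$
with $f=0$ outside the annulus. This function extends holomorphically from the circles $|z|=R$. If $R\zeta\in\Gamma_\rho$ with $\rho\in B$ and $R_0\le R\le R_1$, then $|1-2\rho|<R_0$. Hence $V_R(\zeta)\in J_{R_0}$ and $\psi_R(\zeta)\in Z$. So $f=0$ on $\Gamma_\rho$.

**Suppose that (ii) or (iii) fails.** Put $S_1=z(1-v)$ and $S_2=(1-v)/z$. Their meromorphic extensions from the circle $|z|^2=s<1$ are
$$S_1=\frac{z^2-2sz+s}{1-s},\qquad S_2=\frac{S_1}{z^2}.$$
For $\lambda>0$, the equation $S_1=-\lambda$ has two nonreal conjugate roots, with $|z|^2=s+\lambda(1-s)>s$. For $0<\kappa<1$, the equation $S_2=\kappa$ has two nonreal conjugate roots, with $|z|^2=s/(1-\kappa(1-s))>s$. So on the closed disc $S_1$ omits $(-\infty,0)$ and $S_2$ omits $(0,1)$. The extensions from $\Gamma_\rho$ are obtained by keeping $v=\rho/(1-\rho)$ constant.

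If (iii) fails, these constants $v$ are bounded for $\rho\in B$. Take $S=S_1$ and $I=[-2\lambda,-\lambda]$ with $\lambda$ large.

If (ii) fails, there is a $\kappa_0\in(0,1/2)$ such that each of these constants satisfies $v\ge1$ or $1-v>2\kappa_0$. Take $S=S_2$ and $I=[\kappa_0,2\kappa_0]$. For $v=1$ we have $S_2\equiv0$. Otherwise $S_2$ takes the value $\kappa\in I$ only at $(1-v)/\kappa$. This point is either greater than $1$ or less than $(1-v)/(1+v)=1-2\rho$.

In both cases the extensions of $S$ from the circles $|z|=R<1$ and $\Gamma_\rho$, $\rho\in B$, omit $I$ on the corresponding closed discs. Let $\chi$ map $\overline{\mathbb C}\setminus I$ conformally onto $\Delta$, with $\chi(\infty)=0$. Since $S\to\infty$ at $b\Delta\setminus\{1\}$, the function $f=z(1-z)\chi(S)$ extends continuously to $\overline\Delta$ and has the required properties.

## 3. Extension to a wedge in $\mathbb C^2$

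In Sections 3–5 we assume that (i)–(iii) hold and that $f\in C(\overline\Delta)$, $|f|\le1$, extends holomorphically from the circles of the family. Let $h_\rho$ be its extension from $\Gamma_\rho$, $\rho\in B$. Let
$$F(R,\zeta)=\sum_{n\ge0}a_n(R^2)R^n\zeta^n$$
be the extension of $\zeta\mapsto f(R\zeta)$ from $b\Delta$. Then $F$ is continuous on $(0,1]\times\overline\Delta$, $|F|\le1$, and $|a_n(s)|\le s^{-n/2}$.

**LEMMA 3.1** *For each $R_0\in(0,1)$ there is a $c>0$ such that $F$ has a bounded holomorphic extension to*
$$W=\{(R,\zeta)\in\mathbb C^2\colon |R-R_0|<c,\ |\Im R|<c(1-|\zeta|)\}.$$

**Proof.** Fix $R_1\in(0,R_0)$. By (i), the set $Y=\{\rho/(1-\rho)\colon\rho\in B,\ |1-2\rho|<R_1\}$ has positive measure. The function $s(\tau)=(R_1^2+e^\tau)/(1+e^\tau)$ maps $\mathbb R$ onto $(R_1^2,1)$, and the strips $0<\pm\Im\tau<\pi$ onto the halfplanes $\pm\Im s>0$. For $\tau\in\mathbb R$ and $v\in\Omega=\mathbb C\setminus[0,\infty)$ put
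$$g(\tau,v)=F(R,V_R^{-1}(v)),\qquad R=\sqrt{s(\tau)}.$$
This function is holomorphic in $v$ and has limits $g(\tau,v\pm i0)$ on both sides of $(0,\infty)$.

If $v=\rho/(1-\rho)\in Y$, these limits are the values of $f$ at the points $z\in\Gamma_\rho$ with $|z|^2=s(\tau)$ and $\pm\Im z>0$. Therefore $h_\rho\circ s_\rho^{-1}\circ s$ extends $g(\cdot,v\pm i0)$ holomorphically to $0<\mp\Im\tau<\pi$, with bound $1$. For real $\xi$ consider
$$\hat g(\xi,v)=\int_{\mathbb R}g(\tau,v)e^{-\tau^2-i\xi\tau}\,d\tau .$$
It is holomorphic on $\Omega$ and bounded by $\sqrt\pi$. Moving the line of integration to $\Im\tau=\mp1$ gives
$$|\hat g(\xi,v\pm i0)|\le e\sqrt\pi\,e^{\mp\xi}\qquad(v\in Y).$$
Each side of $Y$ has positive harmonic measure in $\Omega$. The two constants theorem gives a $\kappa>0$ with $|\hat g(\xi,v)|\le Ce^{-\kappa|\xi|}$ for $|v+1|<1/2$. By Fourier inversion, $g$ extends holomorphically to $\{|\Im\tau|<\kappa,\ |v+1|<1/2\}$. Thus $F$ extends holomorphically near $(R_0,\zeta_0)$, where $\zeta_0=V_{R_0}^{-1}(-1)$.

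Put $\lambda=(\zeta-\zeta_0)/(1-\bar\zeta_0\zeta)$. For some $\delta\in(0,1)$ the extension is holomorphic and bounded by some $M\ge1$ on $\{|R-R_0|\le2\delta,\ |\lambda|\le\delta\}$. Expand its powers as $F^k=\sum_n b_{kn}(R)\lambda^n$. Then $|b_{kn}|\le M^k\delta^{-n}$ on $|R-R_0|\le2\delta$, and $|b_{kn}|\le1$ on the real diameter. The two constants theorem in each half disc gives
$$|b_{kn}(R)|\le M^ke^{Cn|\Im R|}\qquad(|R-R_0|<\delta),$$
with $C$ independent of $k$ and $n$. Hence $F$ extends to $\{|R-R_0|<\delta,\ |\lambda|<e^{-C|\Im R|}\}$, and there
$$|F|^k\le M^k/(1-|\lambda|e^{C|\Im R|}).$$
Letting $k\to\infty$ we get $|F|\le M$. Since $1-|\lambda|$ and $1-|\zeta|$ are comparable, the lemma follows. ∎

**LEMMA 3.2** *If $\rho\in B$, $\rho>1/2$, and $1-2\rho<z<0$, then $z^2<s_\rho(z)<1$ and*
$$h_\rho(z)=\sum_{n\ge0}a_n(s_\rho(z))z^n.\tag{3.1}$$

**Proof.** Let $z_0=1-2\rho=-R_0$. On $(z_0,0)$ we have $w_\rho(z)<z_0<z$, and $s_\rho$ decreases from $R_0^2$ to $0$. This gives the inequalities.

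Near $[z_0,0)$ define $R(z)=\sqrt{s_\rho(z)}$ and $\zeta(z)=z/R(z)$. On $\Gamma_\rho$ the function $R$ is real and $|\zeta|=1$. Moreover $R'(z_0)=0$, $\zeta(z_0)=-1$ and $\zeta'(z_0)=1/R_0$. Let $z\in D_\rho$ tend to $z_0$, and let $d$ be its distance from $\Gamma_\rho$. Then $|\Im R(z)|=o(d)$, while $1-|\zeta(z)|$ is comparable to $d$. So $(R(z),\zeta(z))\in W$ on $U\cap D_\rho$, for a small disc $U$ centered at $z_0$.

For $0<t<1$ the functions $F(R(z),t\zeta(z))-h_\rho(z)$ are holomorphic and uniformly bounded on $U\cap D_\rho$, and continuous up to $U\cap\Gamma_\rho$. On this arc they tend uniformly to $0$ as $t\to1$. By the two constants theorem, $F(R(z),\zeta(z))=h_\rho(z)$ on $U\cap D_\rho$. By Lemma 3.1 both sides are real-analytic on $(z_0,0)$, so they agree on the whole interval. ∎

## 4. Circles close to the unit circle

We now use (iii).

**LEMMA 4.1** *Each $a_n(s)$ is a polynomial in $1/s$ of degree at most $n/2$.*

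**Proof.** Take $\rho_j\in B$ with $\rho_j\to1$, so that $\mu_j=\mu(\rho_j)\to0$. Given $s\in(0,1)$, for large $j$ there is a $z_j=z_j(s)\in(1-2\rho_j,0)$ with $s_{\rho_j}(z_j)=s$. By (2.1),
$$(1-s)z_j=\mu_j(2sz_j-s-z_j^2).$$
Hence $z_j\to0$ and $\mu_j/z_j\to1-1/s$.

Let $n\ge0$ and assume the assertion for all $k<n$. For these $k$, the expression $a_k(zw)z^k$ is a polynomial in $z$ and $1/w$. Since $1/w_{\rho_j}(z)\to z$ uniformly on $\overline\Delta$, the functions
$$g_j(z)=h_{\rho_j}(z)-\sum_{k<n}a_k(s_{\rho_j}(z))z^k$$
are holomorphic and uniformly bounded on $|z|\le1/2$ for large $j$. Their Taylor expansions give
$$z^{-n}g_j(z)=P_j(\mu_j/z)+O(|z|)\qquad(z\to0),$$
uniformly in $j$, where $P_j$ is a polynomial of degree at most $n$.

By (3.1), $z_j^{-n}g_j(z_j)\to a_n(s)$. So $P_j(\mu_j/z_j(s))\to a_n(s)$ for every $s$. Lagrange interpolation at $n+1$ values of $s$ shows that the coefficients of $P_j$ converge to those of a polynomial $P$. Thus $a_n(s)=P(1-1/s)$. The bound $|a_n(s)|\le s^{-n/2}$ limits the degree to $n/2$. ∎

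Consider the domain
$$G=\{(z,\omega)\colon 2|z-\bar z\omega|<1-|\omega|^2\}=\{(b+\bar b\omega,\omega)\colon |b|<1/2,\ |\omega|<1\}.$$
Up to scaling it is the symmetrized bidisc. Taking $b=z/2$ shows that $(z,z/\bar z)\in\overline G$ for $0<|z|\le1$.

**LEMMA 4.2** *There is a $\Phi\in C(\overline G)$, holomorphic on $G$, with $f(z)=\Phi(z,z/\bar z)$ for $0<|z|\le1$. It is a uniform limit of polynomials $\Phi_N$ bounded by $1$ on $\overline G$.*

**Proof.** We have $z^n|z|^{-2l}=z^{n-2l}(z/\bar z)^l$. By Lemma 4.1, the Fejér means of $f$ in the angular variable have the form $\Phi_N(z,z/\bar z)$ with polynomials $\Phi_N$. They are bounded by $1$ and converge uniformly to $f$.

For $|b|\le1/2$, the analytic disc $\omega\mapsto(b+\bar b\omega,\omega)$, $\omega\in\overline\Delta$, has its boundary in the closure of $\{(z,z/\bar z)\colon0<|z|\le1\}$. Apply the maximum principle on these discs. ∎

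## 5. Completion of the proof of Theorem 1.1

It remains to show that $\Phi$ does not depend on $\omega$. By (2.1), $z/w_\rho(z)$ equals
$$\omega(z,\mu)=\frac{z^2+(2z-1)\mu z}{1+\mu z}.$$
This is a holomorphic function of the pair $(z,\mu z)$ near the origin, and it vanishes there. Consequently, when $z$ and $\mu z$ are small,
$$\Psi(z,\mu):=\Phi(z,\omega(z,\mu))=\sum_{0\le m\le n}c_{nm}z^n\mu^m,\qquad |c_{nm}|\le C^{n+1}.$$
By (ii) there are $\rho_j\in B$ with $\mu(\rho_j)=-\nu_j^2$, where $2\le\nu_j\to\infty$. Put $\Lambda=(0,\infty)\cup\{-\nu_j^2\}$.

**LEMMA 5.1** *For $\mu\in\Lambda$, the germ of $\Psi(\cdot,\mu)$ at $0$ continues holomorphically, with bound $1$, to a neighbourhood of the closed disc $\{\Re(1/z)\ge6\}\cup\{0\}$. Moreover, $c_{nm}=0$ for $m>n/2$.*

**Proof.** If $\mu>0$ then $\mu=\mu(\rho)$ for some $\rho\in(1/2,1)$, and $-1/\mu\notin\overline D_\rho$. The functions $\Phi_N(z,\omega(z,\mu))$ are bounded by $1$ and converge uniformly on $\Gamma_\rho$, hence on $D_\rho$. Their limit is the continuation.

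Now let $\rho=\rho_j$. As in [G1], we continue across the arc of $\Gamma_\rho$ facing the origin. Write $\mu=-1/\delta$, $a=2-\delta$ and $q=a|z|^2-2\Re z+\delta$. Then $D_\rho=\{q<0\}$ and $\omega=z(1-az)/(\delta-z)$, so
$$z-\bar z\omega=\frac{zq}{\delta-z},\qquad 1-|\omega|^2=\frac{(\delta-a|z|^2)q}{|\delta-z|^2}.$$
Since $\delta\le1/4$, on $U=\Delta(0,\sqrt\delta/3)$ we have
$$2|z||\delta-z|\le5\delta/9<\delta-a|z|^2.$$
Hence $(z,\omega(z,\mu))\in G$ for $z\in U\setminus\overline D_\rho$. So $\Psi(\cdot,\mu)$ is holomorphic there, with boundary values $f$ on $U\cap\Gamma_\rho$. By Morera's theorem, $h_\rho$ continues it to $U\cup D_\rho$.

If $z\notin U$ and $\Re(1/z)\ge6$, then $q/|z|^2\le2-12+9<0$, so $z\in D_\rho$. This proves the first assertion. The Cauchy estimates on $U$ give
$$\Bigl|\sum_mc_{nm}(-\nu_j^2)^m\Bigr|\le(3\nu_j)^n.$$
Letting $j\to\infty$ proves the second. ∎

Consider the entire function
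$$L(\xi,\mu)=\sum_{n,m}c_{nm}\mu^m\frac{\xi^{n+1}}{(n+1)!}.$$
For $\xi\ge0$ and $\mu\in\Lambda$,
$$L(\xi,\mu)=\frac1{2\pi i}\int_{\Re Z=6}\Psi(1/Z,\mu)\,e^{\xi Z}\,\frac{dZ}{Z^2}.$$
To see this, move the line far to the right and integrate the series term by term. It follows that $L$ is bounded on $[0,1]\times\Lambda$.

Since $c_{nm}=0$ for $m>n/2$, the function
$$H(\xi,t)=L(\xi,t^2/\xi^2)=\sum_{d\ge1}H_d(t)\xi^d,\qquad H_d(t)=\sum_{m\ge0}\frac{c_{d+2m-1,m}}{(d+2m)!}\,t^{2m},$$
is entire, and $|H(\xi,t)|\le e^{C(|\xi|+|t|)}$. In particular
$$|H_d(t)|\le e^{C(1+|t|)}\qquad(t\in\mathbb C,\ d\ge1).\tag{5.1}$$
The bound on $L$ gives
$$|H(\xi,t)|\le C,\qquad |H(\xi,i\nu_j\xi)|\le C\qquad(0\le\xi\le1,\ t\in\mathbb R).\tag{5.2}$$

**LEMMA 5.2** *$H_d$ is a polynomial of degree at most $2d$.*

**Proof.** In $\Delta\setminus[0,1)$ the harmonic measure of $b\Delta$ at $\xi$ is $O(|\xi|^{1/2})$. Hence for real $t$ and $|\xi|\le1$,
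$$\log|H(\xi,t)|\le C+C(1+|t|)|\xi|^{1/2}.$$
The Cauchy estimates on $|\xi|=(1+|t|)^{-2}$ give $|H_d(t)|\le C_d|t+i|^{2d}$ on $\mathbb R$.

We use the theorem of Ahlfors and Heins [AH]. Let $u\not\equiv-\infty$ be subharmonic on the upper halfplane, with nonpositive upper limits on $\mathbb R$, and let $\tau=\sup u(t)/\Im t$ be finite. Then $u(iy)/y\to\tau$ as $y\to\infty$ outside a set of finite logarithmic length.

For each $d$ with $H_d\not\equiv0$, apply this to $u=\log|H_d(t)/(C_d(t+i)^{2d})|$, and denote the supremum by $\tau_d$. By (5.1) and the Phragmén–Lindelöf theorem, $\tau_d\le C$ for all $d$. If $\tau_d\le0$, then the even function $H_d$ is $O(|t|^{2d})$ at infinity, as required.

Suppose that some $\tau_d$ is positive. Choose $A>0$ so that $\max_d(A\tau_d-d)$ is positive and attained at a single index $d_0$. All large $A$ outside a countable set will do. Choose $y_j=(A+o(1))\log\nu_j$ outside the exceptional set for $d_0$, and put $\xi_j=y_j/\nu_j\to0$. For each fixed $d$ with $H_d\not\equiv0$,
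$$|H_d(iy_j)\xi_j^d|\le\nu_j^{A\tau_d-d+o(1)},$$
with equality for $d=d_0$. By (5.1), the sum over $d>D$ is at most $\nu_j^{CA-D+o(1)}$, which tends to $0$ if we fix $D>CA$. So the term with $d=d_0$ dominates, and $|H(\xi_j,i\nu_j\xi_j)|\to\infty$. This contradicts (5.2). ∎

By Lemma 5.2, $c_{nm}=0$ unless $m\le(n+1)/3$. Hence for $0\le\xi\le1$ the entire function $L(\xi,\cdot)$ has order at most $1/3$. It is bounded on the positive axis, so it is constant by the Phragmén–Lindelöf and Liouville theorems. Thus $c_{nm}=0$ for $m\ge1$, and $\Psi$ does not depend on $\mu$.

Since $\partial\omega/\partial\mu\not\equiv0$, the derivative $\partial\Phi/\partial\omega$ vanishes on an open set, and so on $G$. The fiber of $G$ over each $z\in\Delta$ is convex and contains $z^2$. Therefore $\Phi(z,\omega)=\Phi(z,z^2)$ on $G$. By continuity $f(z)=\Phi(z,z^2)$ on $\Delta$, so $f$ is holomorphic. Theorem 1.1 is proved.

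## 6. Paths of almost disjoint circles

We turn to Theorem 1.2. We shall see that the circles of a generic path become pairwise disjoint when a null set is removed from each. From now on $m$ is normalized length on $b\Delta$, and $S_t=\{u\colon(t,u)\in S\}$ denotes a section of a set $S$.

**LEMMA 6.1** *Given $\beta,\delta\in(0,1)$, there are a path $\lambda\colon[0,1]\to\mathbb C$ from $0$ to $1$, a compact set $S\subset[0,1]\times b\Delta$ and an $\eta'>0$ such that*

*(1) $m(S_t)\ge1-\beta$ for all $t$;*

*(2) for each $u_0\in b\Delta$, the $\eta'$-neighbourhood of $\{\Re(\bar u\lambda(t))\colon(t,u)\in S,\ |u-u_0|\le\eta'\}$ has length less than $\delta$.*

**Proof.** Start with the segment $[0,1]$. Replace it by the two legs of an isosceles triangle with a small base angle $\eta$, and repeat this with every side, $N$ times in all. Parametrize the sides of generation $j$ by the dyadic intervals of length $2^{-j}$. Let $\lambda$ be the last polygon. Its length is $\ell=\cos^{-N}\eta$.

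A side with parameter interval $T$ has length at most $\ell|T|$. Summing a geometric series shows that $\lambda(T)$ lies within $2\eta\ell|T|$ of that side. If $t$ is chosen uniformly at random, the directions $\theta_0=0,\theta_1,\dots,\theta_N$ of the sides corresponding to $t$ form a simple random walk with steps $\pm\eta$. Call a side of generation $N$ *slow* if its walk satisfies $\max\theta_j-\min\theta_j\le\pi(1-\beta)$.

Let $S$ be the union of the following sets:

- $T\times b\Delta$, for each slow side;
- $T\times\{u\colon|\Re(\bar ue^{i\theta})|\le\eta\}$, for each side of each generation, where $\theta$ is its direction.

The walk of a side which is not slow comes within $\eta$ of every point of an interval of length $\pi(1-\beta)$. This gives (1).

A slow walk stays in one of finitely many intervals of length $\pi(1-\beta/2)$, which depend only on $\beta$. Let $I$ be one of them, with midpoint $\theta_*$. Put $q=1/(1-\beta/4)>1$ and $\psi(\theta)=\cos q(\theta-\theta_*)$. Then $\psi\ge c_\beta>0$ on $I$, and for small $\eta$ we have $\psi\ge0$ within distance $\eta$ of $I$. Also
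$$\tfrac12\bigl[\psi(\theta+\eta)+\psi(\theta-\eta)\bigr]=\psi(\theta)\cos q\eta.$$
By induction, the integral of $\psi(\theta_j)$ over the event $\{\theta_0,\dots,\theta_j\in I\}$ is at most $\cos^jq\eta$. Hence the slow sides have total length at most $C_\beta\,\ell\cos^Nq\eta$.

Fix $u$, and take the maximal dyadic intervals $T$ whose sides satisfy $|\Re(\bar ue^{i\theta})|\le\eta$. They do not overlap, and $\Re(\bar u\lambda)$ varies by at most $5\eta\ell|T|$ on each. Thus $\{\Re(\bar u\lambda(t))\colon(t,u)\in S\}$ has length at most
$$5\eta\ell+C_\beta\,\ell\cos^Nq\eta.$$
With $N=\lfloor A/\eta^2\rfloor$, this tends to $C_\beta e^{-A(q^2-1)/2}$ as $\eta\to0$. Choose $A$ large and then $\eta$ small, so that the bound is less than $\delta$. Since $S$ and $b\Delta$ are compact, (2) follows for small $\eta'$. ∎

For $Q=(a,r)$ put $\Pi(Q,\zeta)=a+r\zeta$. For $\varepsilon>0$ let $\mathcal C_\varepsilon=\{|a|\le1/\varepsilon,\ \varepsilon\le r\le1/\varepsilon\}$. Given $\gamma\in\mathcal P$ and a compact $E\subset[0,1]\times b\Delta$, define
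$$Z_\varepsilon(\gamma,E,Q)=\{\zeta'\in b\Delta\colon\ \Pi(Q,\zeta')=\Pi(\gamma(t),\zeta)\text{ for some }(t,\zeta)\in E\text{ with }|\gamma(t)-Q|\ge\varepsilon\}.$$
Let $\mathcal O_\varepsilon$ consist of those $\gamma$ for which some compact $E$ satisfies
$$m(E_t)\ge1-\varepsilon\quad(0\le t\le1),\qquad m(Z_\varepsilon(\gamma,E,Q))<\varepsilon\quad(Q\in\mathcal C_\varepsilon).\tag{6.1}$$

**LEMMA 6.2** *$\mathcal O_\varepsilon$ is open and dense in $\mathcal P$.*

**Proof.** For fixed $E$, the relation $\zeta'\in Z_\varepsilon(\gamma,E,Q)$ is closed in $(\gamma,Q,\zeta')$. So the measure of this set is upper semicontinuous in $(\gamma,Q)$. Since $\mathcal C_\varepsilon$ is compact, $\mathcal O_\varepsilon$ is open.

Every short vector in $\mathbb C\times\mathbb R$ is a sum of two short vectors of the form
$$(\alpha,\Re(\bar b\alpha)),\qquad\alpha\ne0,\ |b|<1.\tag{6.2}$$
So it suffices to approximate a polygonal path $\gamma_0$ whose edges have this form. For paths of constant radius we take $b=0$.

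*Near tangencies.* Let $Q\in\mathcal C_\varepsilon$. For $P=(a,r)$ put
$$\varphi_P(\theta)=|\Pi(Q,e^{i\theta})-a|^2-r^2.$$
Let $Y_\kappa(Q)$ be the set of $e^{i\theta}$ such that $|\varphi_P(\theta)|\le\kappa$ and $|\varphi_P'(\theta)|\le\kappa$ for some $P$ on $\gamma_0$ with $|P-Q|\ge\varepsilon/2$.

The set $Y_0(Q)$ corresponds to points where $Q=(a',r')$ is tangent to such a $P$. Tangency requires $|a-a'|^2=(r\pm r')^2$. On an edge (6.2) these are quadratic equations with nonzero leading coefficient, so $Y_0(Q)$ is finite. By semicontinuity and compactness we can fix $\kappa>0$ with $m(Y_\kappa(Q))<\varepsilon/2$ for all $Q\in\mathcal C_\varepsilon$.

*The new path.* Take $\lambda$ and $S$ from Lemma 6.1, with $\beta$ and $\delta$ to be chosen. Divide each edge (6.2) into $n$ equal parts, with initial points $P_k=(a_k,r_k)$. Replace the $k$th part by
$$t\mapsto P_k+n^{-1}\bigl(\alpha\lambda(t),\ \Re(\bar b\alpha\lambda(t))\bigr),\qquad0\le t\le1,$$
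with the parameter rescaled. The resulting paths $\gamma\in\mathcal P$ tend to $\gamma_0$ as $n\to\infty$. On each part let $E$ be defined by $(t,u(\zeta))\in S$, where
$$u(\zeta)=\frac{\bar\alpha(\zeta+b)}{|\alpha||\zeta+b|}.$$
As $u$ is a diffeomorphism of $b\Delta$, the first condition in (6.1) holds for a small $\beta$ which depends only on $\gamma_0$ and $\varepsilon$.

*The second condition in (6.1).* Below, the $O$-terms are uniform in $k$ and $Q$. Suppose that $e^{i\theta}\in Z_\varepsilon(\gamma,E,Q)\setminus Y_\kappa(Q)$ arises from a point $(t,\zeta)\in E$ of the $k$th part. Then
$$\Pi(Q,e^{i\theta})-a_k=r_k\zeta+n^{-1}\bigl(\alpha\lambda(t)+\zeta\,\Re(\bar b\alpha\lambda(t))\bigr).\tag{6.3}$$
Hence
$$\varphi_{P_k}(\theta)=\frac{2r_k|\alpha||\zeta+b|}{n}\Bigl[\Re\bigl(\overline{u(\zeta)}\lambda(t)\bigr)+O(1/n)\Bigr].\tag{6.4}$$
For large $n$ we have $|\varphi_{P_k}(\theta)|\le\kappa$ and $|P_k-Q|\ge\varepsilon/2$. Therefore $|\varphi'_{P_k}(\theta)|>\kappa$.

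Now $\varphi_{P_k}$ is a trigonometric polynomial of degree one. So all these $\theta$ lie in at most two arcs of length $O(1/n)$ on which $|\varphi_{P_k}'|>\kappa$. By (6.3), the points $\zeta$ belonging to one arc differ by $O(1/n)$.

For large $n$, (6.4) and Lemma 6.1(2) show that the corresponding values of $\varphi_{P_k}$ lie in a set of length at most $4r_k|\alpha|\delta/n$. So in each arc the points $\theta$ in question fill a set of length at most $4r_k|\alpha|\delta/(n\kappa)$. Summing over arcs, parts and edges gives
$$m(Z_\varepsilon(\gamma,E,Q))<\varepsilon/2+C\delta/\kappa,$$
where $C$ depends only on $\gamma_0$. Choose $\delta<\kappa\varepsilon/(2C)$, and then $n$ large. ∎

## 7. Completion of the proof of Theorem 1.2

By Baire's theorem, $\bigcap_k\mathcal O_{2^{-k}}$ is a dense $G_\delta$ set. Let $\gamma$ belong to it, with sets $E^k$ as in (6.1). Put
$$Z^k=\{(Q,\zeta)\colon Q\in\mathcal C_{2^{-k}},\ \zeta\in Z_{2^{-k}}(\gamma,E^k,Q)\},$$
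and consider the Borel sets $E=\liminf E^k$ and $Z=\liminf Z^k$. Then $m(E_t)=1$ for every $t$, $m(Z_Q)=0$ for every $Q\in\mathcal C$, and
$$(t,\zeta)\in E,\quad Q\ne\gamma(t),\quad\Pi(Q,\zeta')=\Pi(\gamma(t),\zeta)\quad\Longrightarrow\quad(Q,\zeta')\in Z.\tag{7.1}$$

For (a), let $K=\gamma([0,1])$. For (b), add to $K$ all circles in $X$ centered at the origin, including the degenerate circle $(0,0)$. In both cases $K$ is compact.

Let $Y$ be the Borel set of those $(Q,\zeta)\in(K\times b\Delta)\setminus Z$ for which $Q$ is nondegenerate and, if $Q$ lies on $\gamma$, also $(\min\gamma^{-1}(Q),\zeta)\in E$. Then $m(Y_Q)=1$ for each nondegenerate $Q\in K$. By (7.1), and because concentric circles are disjoint, $\Pi$ is injective on $Y$.

Let $\mathcal A\subset C(X)$ be the closed subspace of functions which extend holomorphically from all nondegenerate circles in $K$. Let $\mathcal M$ be the weak\* closed space of measures on $K\times b\Delta$ which annihilate the functions $\varphi(Q)\zeta^n$, where $\varphi\in C(K)$ and $n\ge0$.

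**LEMMA 7.1** *The annihilator of $\mathcal A$ is $\Pi_*\mathcal M$. Its members have no atoms and are carried by $\Pi(Y)$.*

**Proof.** If $f\in\mathcal A$, the Fejér means of $f\circ\Pi$ in $\zeta$ show that $\Pi_*\mathcal M$ annihilates $f$. The converse holds because $\mathcal M$ contains the measures $\delta_Q\times\zeta^n dm$, $n\ge1$. So $\mathcal A^\perp$ is the weak\* closure of $\Pi_*\mathcal M$.

Disintegrate $\nu\in\mathcal M$ as $\int\delta_Q\times\nu_Q\,d\sigma(Q)$, where $\sigma$ is the projection of $|\nu|$ to $K$. For $\sigma$-almost every $Q$, the measure $\nu_Q$ annihilates all $\zeta^n$, $n\ge0$. It is therefore absolutely continuous, by the F. and M. Riesz theorem.

The part of $\nu$ over the degenerate circle belongs to $\mathcal M$ and has zero image under $\Pi_*$, so we may discard it. Then $\nu$ is carried by $Y$, and $\Pi_*\nu$ has no atoms. Since $\Pi$ is continuous and injective on $Y$, it maps Borel subsets of $Y$ to Borel sets. Hence $\|\Pi_*\nu\|=\|\nu\|$.

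It follows that the unit ball of $\Pi_*\mathcal M$ is the image of the unit ball of $\mathcal M$, and so it is weak\* compact. By the Krein–Šmulian theorem, $\Pi_*\mathcal M$ is weak\* closed. ∎

We now use Bishop's theorem [B]: if $F\subset X$ is compact and $|\nu|(F)=0$ for all $\nu\in\mathcal A^\perp$, then every continuous function on $F$ is the restriction of a member of $\mathcal A$.

In case (a), (7.1) shows that $\Pi(Y)$ meets every circle not in $K$ in a set of zero length. Using polar coordinates about a point outside $X$, we see that $\Pi(Y)$ has zero area. Apply Bishop's theorem to a compact $F\subset X\setminus\Pi(Y)$ of nearly full area. This proves (a).

In case (b), let $U\subset X$ be an open disc. Let $F\subset U$ consist of a convergent sequence of distinct points and its limit. By Lemma 7.1 and Bishop's theorem, some $f\in\mathcal A$ vanishes at all points of $F$ except one. Such an $f$ is not holomorphic on $U$. So the functions holomorphic on $U$ form a proper closed subspace of $\mathcal A$. Baire's theorem, applied to a countable base of discs, gives (b). Theorem 1.2 is proved.

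## 8. Remarks

Sections 3 and 4 did not use (ii). Thus (i) and (iii) alone imply that $f$ is a uniform limit of polynomials in $z$ and $z/\bar z$. In particular, $f$ then extends holomorphically from every circle in $\overline\Delta$ which surrounds the origin.

A path with distinct endpoints contains a simple arc joining them. So Theorem 1.2 gives a Jordan arc from $0$ to $3$, contained in any prescribed neighbourhood of $[0,3]$, such that some nowhere holomorphic continuous function extends holomorphically from every unit circle centered on the arc. These circles are non-nested and the two end discs are disjoint. Hence the regularity assumptions in [T] cannot be reduced to continuity.

Theorem 1.1 keeps all the circles centered at the origin. We have not determined what happens when that family is thinned as well.
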